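# The link of a vertex of large degree in Poisson–Delaunay and β-Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We condition the typical vertex of a Poisson–Delaunay or $\beta$-Delaunay triangulation of $\mathbb R^d$, $d\ge3$, to have degree $n$. Its link records how the $n$ facets of the dual cell fit together. We prove that the link converges locally to an infinite random triangulation, and that deviations from the limit are exponentially unlikely. The limit depends only on $d$: it is the same for the Poisson–Delaunay model, for every $\beta$, and for the zero cell of isotropic Poisson hyperplanes. We also prove that the degree distribution $(p_n)$ of the Poisson–Delaunay graph has a log-concave tail in every dimension, and that $n^{2/(d-1)}p_{n+1}/p_n$ converges.

**MSC Classes:** Primary: 60D05, 52A22, 60F05; Secondary: 52A39, 60G55.

## 1 Introduction

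Let $p_n$ be the probability that the typical vertex of a random Delaunay triangulation of $\mathbb R^d$ has degree $n$, or equivalently that the dual cell has $n$ facets. For $d=2$ the regime of large $n$ is well explored. Hilhorst [9] derived an asymptotic equivalent of $p_n$ for the Poisson–Voronoi tessellation and described the conditioned cell down to the scale of single edges. Hilhorst and Calka [11] treated Poisson lines. These computations depend on the cyclic order of the edges.

For $d\ge3$ a cell with $n$ facets can have a vast number of combinatorial types. Bonnet, Calka and Reitzner [2] proved for Poisson hyperplane tessellations that
$$\log p_n=-\tfrac2{d-1}\,n\log n+O(n),\qquad p_{n+1}\le Cn^{-\frac2{d-1}}p_n. \tag{1.1}$$
The same estimates underlie the work of Bonnet and Chenavier [3] on the maximal Poisson–Delaunay degree. Bonnet and Gordon [4] obtained them for the $\beta$-Delaunay triangulations of [7] by way of a Complementary Theorem, which is our starting point.

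These results say how rare large degrees are. What a vertex of large degree looks like has been studied by heuristics [10] and by simulation [12]. In that picture the neighbours crowd into a thin spherical shell, where they form a $(d-1)$-dimensional gas of repelling particles. This gas has hard many-body constraints and no small parameter, so it is not evident that it has a single limiting state.

The *link* of a vertex is the triangulation of the unit sphere traced by the simplices that contain the vertex. Equivalently, it is the normal fan of the dual cell. Our results are the following.

- **A universal local limit** (Theorem 7.1). Given degree $n$, the link magnified by $n^{1/(d-1)}$ converges in the sense of Benjamini and Schramm [1] to a random complex $\mathbb L_d$ that does not depend on the model. For example, in a three-dimensional cell with many faces, the proportion of $j$-gons tends to a universal constant. The same limit describes the vertices of maximal degree in a large window of the $\beta$-Delaunay graph (Corollary 8.2). We know of no earlier result of this kind for $d\geq 3$.
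- **Log-concavity of the degree tail** (Theorem 4.1). In the Poisson–Delaunay graph, $\mathbb P(\deg\ge n)$ is log-concave in $n$, for all $n$ and $d$. We show that these probabilities are limits of mixed volumes. The closest result known to us concerns planar convex chains [8].
- **A ratio limit theorem** (Theorem 8.1). For the Poisson–Delaunay graph, the inequality in (1.1) becomes $p_{n+1}/p_n\sim c\,n^{-2/(d-1)}$.

The main idea is to average two configurations of half-spaces with the same normals. Unless their links nearly coincide, the resulting cell is noticeably larger than the average of the two cells. The Prékopa–Leindler inequality turns this gain into concentration. That use of the inequality follows Maurey [14], and convexity was used to prove uniqueness for the one-dimensional log-gas in [6]. Reading mixed volumes off an exponential integral is familiar from the Wills functional [15].

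Sections 2 and 3 fix the notation and the models, and Section 4 proves log-concavity. Sections 5 and 6 develop the averaging argument. Section 7 constructs the limit, Section 8 returns to degrees, and Section 9 lists what remains open.

## 2 Preliminaries and notation

### 2.1 Basics

We assume $d\ge3$, except in Theorem 4.1, and put $D=d-1$. Let $B$ be the closed unit ball and $\sigma$ the uniform probability measure on $\mathbb S^{d-1}$. For a convex set $K$ with support function $h_K$, put $\Phi(K)=\int h_K\,d\sigma$. The positive constants $c,C$ may change from line to line.

A pair $(u,t)$, with *direction* $u\in\mathbb S^{d-1}$ and *height* $t$, stands for the half-space $\{y:\langle y,u\rangle\le t\}$. A *configuration* $\omega$ is a locally finite set of such pairs, and $Z(\omega)$ is the intersection of its half-spaces. We write $\Phi(\omega)=\Phi(Z(\omega))$. Adding $\tau$ to every height gives $\omega+\tau$.

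A polytope $P$ is identified with the set of its $f(P)$ facet half-spaces. Let $\mathcal P_n=\{P:f(P)=n\}$ and
$$\mathcal O_\eta=\{P:(1-\eta)B\subset P\subset B\}.$$

### 2.2 Links

The normal fan of a simple polytope $P$ cuts the sphere into simplices. This triangulation is the *link* of $P$. Its vertices are the facet normals, and the edge $uu'$ has length $|u-u'|$. The *$k$-ball* $\mathsf B_k(P,v)$ is the union of the closed stars of the vertices at graph distance less than $k$ from $v$, rooted at $v$.

The distance between two finite rooted complexes with edge lengths is the minimum, over rooted isomorphisms, of the largest absolute log-ratio of corresponding lengths. It is capped at $1$, and it equals $1$ for non-isomorphic complexes. A *test function* is a $1$-Lipschitz function $\varphi$ with values in $[0,1]$, such as the indicator of a combinatorial type. Given $k$ and $\varphi$, put
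$$\xi_n(P)=\frac1{f(P)}\sum_v\varphi\big(n^{1/D}\,\mathsf B_k(P,v)\big),$$
where the factor multiplies all lengths. This statistic is invariant under rotations and dilations of $P$.

### 2.3 Tools

We use the following facts. For the first three see [17, Sections 7.3, 9.1 and 7.1].

- *Alexandrov–Fenchel.* For convex bodies in $\mathbb R^m$, write $\operatorname{vol}(xK+yL)=\sum_k\binom mkU_kx^ky^{m-k}$. Then $U_k^2\ge U_{k-1}U_{k+1}$.
- *Firey.* If $0\in K\cap L$ and $r\ge1$, then $(h_K^r+h_L^r)^{1/r}$ is a support function.
- *Prékopa–Leindler.* If nonnegative measurable functions on a convex set satisfy $H(\frac1J\sum_{j=1}^J x_j)\ge\prod_j F_j(x_j)^{1/J}$, then $\int H\ge\prod_j(\int F_j)^{1/J}$.
- *Bronshtein* [5]. The convex bodies in a fixed ball have a $\delta$-net of size at most $\exp(C\delta^{-D/2})$ for the Hausdorff distance $d_H$.
- *Rotation means.* A continuous function on a compact homogeneous space of $O(d)$ has finite averages of rotated copies that are uniformly close to its mean. This follows by approximating Haar measure.

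## 3 The models

Under $\mathbb P_a$, let $\omega$ be a Poisson process on $\mathbb S^{d-1}\times(0,\infty)$ with intensity $a\,\sigma\otimes ds$. For each of the profiles $M:\mathbb R\to[0,\infty)$ below, put
$$Z^M(\omega)=\{y:M(\langle y,u\rangle)\le s\text{ for all }(u,s)\in\omega\},\qquad \Phi_M(K)=\int M(h_K)\,d\sigma .$$
Then $Z^M$ is the intersection of a Poisson process of half-spaces with intensity $a\mu_M$, where $\mu_M=\sigma\otimes M'(t)\,dt$. Give finite sets of half-spaces the measure $\Pi^M=\sum_n\mu_M^{\otimes n}/n!$, and define
$$V_n^M(E)=\Pi^M\big(E\cap\mathcal P_n\cap\{\Phi_M\le1\}\big).$$
The multivariate Mecke equation gives
$$\mathbb E_a\big[e^{a\Phi_M(Z^M)};\ Z^M\in E\cap\mathcal P_n,\ \Phi_M(Z^M)\le1\big]=a^nV_n^M(E). \tag{3.1}$$

We consider three random cells $Z$, each with an exponent $r$. We write $f=f(Z)$ and $p_n=\mathbb P(f=n)$.

- **(H)** The zero cell of a stationary isotropic Poisson hyperplane tessellation. Here $r=1$ and $M(t)=t_+$, and we omit $M$ from the notation.
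- **(PD)** The typical Poisson–Voronoi cell. Here $r=d$ and $M(t)=t_+^d$.
- **(β)** The typical $\beta$-Voronoi cell, for $\beta>-1$. This is the typical nonempty cell of the Laguerre diagram of a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity proportional to $dx\,w^\beta dw$. Here $r=2\beta+d+2$.

In (PD) and (β), the link of $Z$ is the link of the typical vertex of the dual triangulation, and $f$ is the degree of that vertex.

Let $E$ be invariant under dilations. For $M=t_+^r$, homogeneity gives the classical Complementary Theorem [16]. Given $f=n$, the variable $a\Phi_M(Z)$ is $\operatorname{Gamma}(n,1)$, and
$$\mathbb P(Z\in E\cap\mathcal P_n)=n!\,V_n^M(E). \tag{3.2}$$

In (β), a nucleus of weight $w$ sees the profile
$$M_w(t)=c_\beta\int_0^\infty\rho^{d-1}(w+2t\rho-\rho^2)_+^{\beta+1}\,d\rho .$$
We choose the intensity so that $M_0(t)=t_+^r$. The Complementary Theorem of Bonnet and Gordon [4, Theorem 4.17] states that
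$$\mathbb P(Z\in E\cap\mathcal P_n)=C_\beta\,\Gamma\Big(n+1+\tfrac{2\beta+2}r\Big)\int_0^\infty V_n^{M_w}(E)\,w^\beta\,dw, \tag{3.3}$$
where $C_\beta>0$ does not depend on $n$ or $E$. We treat (PD) in the same notation, with $w=0$ only.

**Lemma 3.1.** *In (PD) and (β), the functions $M_w,M_w',M_w''$ are nonnegative and jointly continuous in $(w,t)$. We have $tM_w'(t)\le rM_w(t)$, strictly if $w>0$. The set of pairs $(w,K)$ with $\Phi_{M_w}(K)\le1$ is compact.*

*Proof.* For (PD) this is clear. For (β), put $s=\sqrt{w+t^2}$. The substitution $\rho=t+qs$ gives
$$M_w'(t)=c\,s^{r-1}I(t/s),\qquad I(x)=\int_{-1}^1(1-q^2)^\beta(q+x)_+^d\,dq .$$
The function $I$ is $C^1$ and nondecreasing, and $r>2$. This gives the continuity, and $M_w''\ge0$ for $t\ge0$. For $t\le0$, Fubini's theorem gives $M_w(t)=c\int_0^wx^\beta(t+\sqrt{t^2+w-x})^d\,dx$, which is convex in $t$.

By homogeneity, $rM_w-tM_w'=2w\,\partial_wM_w$, which is positive for $w>0$. Compactness follows from $\Phi_{M_w}(\{y\})=c(w+|y|^2)^{r/2}$, see [4, Lemma 4.11]. ∎

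## 4 Log-concavity of the degree tail

**Theorem 4.1 (Log-concavity).** *Let $d\ge2$ and $M=t_+^r$ with $r\ge1$. Then $G_n=\mathbb P(f\ge n)$ satisfies $G_n^2\ge G_{n-1}G_{n+1}$ for all $n\ge1$. In particular, this holds for the typical degree of the Poisson–Delaunay graph.*

*Proof.* Fix distinct directions $u_1,\dots,u_N$ that positively span $\mathbb R^d$. For $s\in\mathbb R_+^N$, let $Z_s$ be the intersection of the half-spaces $(u_i,s_i^{1/r})$. By Firey's theorem,
$$\mathcal C=\{(h_K(u_i)^r)_{i\le N}:K\ni0\}$$
is a closed convex cone. Its largest element below $s$ is $\hat s=(h_{Z_s}(u_i)^r)_{i\le N}$.

Let the $s_i$ be independent standard exponential variables, and put $X=\sum_i\hat s_i$. Condition on the set $I$ of facets of $Z_s$ and integrate out the other coordinates. Then $(s_i)_{i\in I}$ has density proportional to $e^{-X}$ on a cone, on which $X$ is homogeneous of degree one. So $X$ is conditionally $\operatorname{Gamma}(|I|,1)$, and
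$$\mathbb P(X\ge x)=e^{-x}\sum_{k\ge0}\mathbb P(f(Z_s)>k)\,\frac{x^k}{k!}.$$

We compute this probability in a second way. Let $\Delta=\{s\in\mathbb R^N_+:\sum s_i=1\}$ and $\mathcal B=\mathcal C\cap\Delta$. Then $\{X\ge x\}=x\mathcal B+\mathbb R_+^N$, and the slice of this set at $\sum s_i=x+y$ is $x\mathcal B+y\Delta$. If $U_k$ are the mixed volumes of $\mathcal B$ and $\Delta$ in dimension $N-1$, then
$$\mathbb P(X\ge x)=\int_0^\infty e^{-x-y}\,\frac{\operatorname{vol}(x\mathcal B+y\Delta)}{(N-1)!\operatorname{vol}\Delta}\,dy=e^{-x}\sum_{k=0}^{N-1}\frac{U_k}{\operatorname{vol}\Delta}\,\frac{x^k}{k!}.$$
Hence $\mathbb P(f(Z_s)>k)=U_k/\operatorname{vol}\Delta$, which is log-concave by the Alexandrov–Fenchel inequality.

Let $N\to\infty$, with the empirical measure of the directions tending to $\sigma$. The process $\{(u_i,Ns_i)\}$ converges in distribution to $\omega$ under $\mathbb P_1$. Almost surely the limiting cell is a simple polytope that no redundant hyperplane touches, so its number of facets is stable under small perturbations. The inequality therefore passes to the limit. ∎

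From here through Section 7.1 we work in model (H). Put
$$v_n=\frac{p_n}{n!},\quad \lambda_n=n^{1+2/D}v_n^{1/n},\quad a_n=\frac{nG_{n-1}}{G_n},\quad b_n=\frac{a_n^nG_n}{n!},\quad W(x)=\sum_{j\ge0}G_j\frac{x^j}{j!}.$$
These five symbols refer to (H) throughout the paper.

**Lemma 4.2.**

1. *The $m$-element sets of half-spaces that support a common convex body $K\ni0$ with $\Phi(K)\le1$ have $\Pi$-measure at most $(Cm^{-1-2/D})^m$.*
2. *We have $\lambda_n\asymp1$, $a_n\asymp n^{1+2/D}$, $p_n\sim G_n$ and $b_n\ge1$.*
3. *For all $j$, we have $a_n^jG_j/j!\le C\sqrt n\,b_n\,e^{-n}n^j/j!$. Hence $W((1+\tau)a_n)\le C\sqrt n\,b_ne^{\tau n}$ for $\tau\ge0$.*

*Proof.* The bodies in item 1 lie in a fixed ball. Take a net with $\delta=m^{-2/D}$. Each of its $e^{Cm}$ elements accounts for measure at most $(2\delta)^m/m!$. This proves item 1, and also $\lambda_n\le C$.

By [4, Lemmas 5.1–5.3], for large $n$ there are $n$ disjoint sets of half-spaces, each of measure at least $cn^{-1-2/D}$, such that choosing one half-space from each gives an $n$-facet polytope in $2B$. Hence $\lambda_n\ge c$.

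It follows that $\log G_n=-\frac2Dn\log n+O(n)$. By concavity, $\log(G_n/G_{n-1})$ lies between the slopes of $\log G$ over $[0,n]$ and over $[n,2n]$. So $G_n/G_{n-1}\asymp n^{-2/D}$, which gives the claims on $a_n$ and $p_n$.

Concavity also gives $G_j\le G_n(n/a_n)^{j-n}$ for all $j$. This yields item 3 and, with $j=0$, the bound $b_n\ge1$. ∎

## 5 Averaging configurations

### 5.1 A Prékopa–Leindler inequality

Finite configurations $\omega^1,\dots,\omega^J$ are *matched* if they have the same list of directions. Their average $\bar\omega$ is obtained by averaging the heights. A functional is *local* if it is bounded and depends only on the points below some fixed height $T_0$.

**Lemma 5.1.** *Let $F_1,\dots,F_J,H\ge0$ be local. Suppose that $H(\bar\omega)\ge\prod_jF_j(\omega^j)^{1/J}$ for all matched configurations. Then $\mathbb E_aH\ge\prod_j(\mathbb E_aF_j)^{1/J}$.*

*Proof.* For $T>T_0$, let $\mathbf u$ be the Poisson process of the directions of the points below height $T$. Given $\mathbf u$, the vector of heights is uniform in a cube. The Prékopa–Leindler inequality gives
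$$\mathbb E_a[H\mid\mathbf u]\ge\prod_j\mathbb E_a[F_j\mid\mathbf u]^{1/J}.$$
Adding one direction changes $\mathbb E_a[F_j\mid\mathbf u]$ by at most $\|F_j\|_\infty T_0/T$. By the Poincaré inequality for Poisson processes [13, Theorem 18.7], its variance is therefore at most $aT(\|F_j\|_\infty T_0/T)^2$. Take expectations and let $T\to\infty$. ∎

All functionals used below are local, because distant half-spaces do not affect a cell contained in a fixed ball.

The Gamma law of $a\Phi$ gives $\mathbb E_ae^{a\min(\Phi,b)}=W(ab)$. Also, $\omega+\tau$ is distributed as $\omega$ conditioned on an event of probability $e^{-a\tau}$. Hence
$$\mathbb E_a\exp\big(a\min\{\Phi(\omega+\tau),b\}-a\tau\big)\le W(ab),\qquad \tau,b\ge0. \tag{5.1}$$

In the rest of this section and in the next, $a=a_n$ and $\ell=n^{-1/D}$, so that $a\ell^2\asymp n$. Define the *weight* of an event by
$$\mathsf Q_n(A)=b_n^{-1}\,\mathbb E_a[e^{a\Phi};A,\ \Phi\le1].$$
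All events are tacitly intersected with $\{\Phi\le1\}$. By (3.1), $\mathsf Q_n(Z\in E)=b_n^{-1}\sum_ja^jV_j(E)$. Lemma 4.2 gives, for each $\eta>0$ and large $n$,
$$\mathsf Q_n(f=n)\to1,\qquad\mathsf Q_n(|f-n|>\eta n)\le e^{-c(\eta)n}. \tag{5.2}$$
A sequence of events $A_n$ is *heavy* if $\mathsf Q_n(A_n)\ge e^{-o(n)}$.

### 5.2 Round cells

**Lemma 5.2.** *For every $\eta_0>0$, the event $\{Z\in\mathcal O_{\eta_0}\}$ is heavy.*

*Proof.* Fix a small $\eta>0$. By homogeneity, the event $\{f=n,\ \Phi\ge1-\eta\}$ has weight tending to $1$. Split the bodies $K\ni0$ with $1-\eta\le\Phi(K)\le1$ into finitely many classes of $d_H$-diameter at most $\eta$. One class $\mathcal U$ has weight at least $c=c(\eta)$.

By rotation means, there are rotations $\vartheta_1,\dots,\vartheta_J$ such that $\frac1J\sum_jK_j\supset(1-3\eta)B$ whenever $K_j\in\vartheta_j\mathcal U$. Since $Z(\bar\omega)\supset\frac1J\sum_jZ(\omega^j)$, Lemma 5.1 applies to
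$$F_j=e^{a\Phi}\,\mathbf 1\{Z\in\vartheta_j\mathcal U\},\qquad H=e^{a\min(\Phi,1)}\,\mathbf 1\{Z\supset(1-3\eta)B\}.$$
It gives $\mathbb E_aH\ge cb_n$. The event $\{\Phi>1+\eta\}$ contributes at most $e^{-a\eta}W((1+\eta)a)=o(b_n)$. By Lemma 4.2(3), the event $\{\Phi\le1+\eta,\ f>3n\}$ also contributes $o(b_n)$.

The remaining cells contain $(1-3\eta)B$ and have $\Phi\le1+\eta$. So they lie in $(1+\chi)B$, where $\chi\to0$ as $\eta\to0$. Dilating them by $(1+\chi)^{-1}$ gives $\mathsf Q_n(Z\in\mathcal O_{\eta_0})\ge c(1+\chi)^{-3n}$ when $\eta$ is small. As $\chi$ is arbitrarily small, the lemma follows. ∎

### 5.3 Generic configurations

A point $(u,t)\in\omega$ is *low* if $t\le h_Z(u)+\ell^2$. For finite $S\subset\omega$, let $u_S$ and $t_S$ be the sums of its directions and of its heights. Define its *excess* by
$$e(S)=t_S-h_Z(u_S).$$
Then $e(S)\ge e(\{v\})\ge0$ for $v\in S$. Moreover, $e(S)=0$ exactly when the hyperplanes of $S$ have a common point in $Z$.

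Let $R\in\mathbb N$ and $0<\delta<1$. Let $S$ consist of $j\le d$ low points whose directions have diameter at most $R\ell$. We call $S$ *$(R,\delta)$-degenerate* if one of the following holds.

- **(D1)** The directions satisfy $|u_1\wedge\dots\wedge u_j|\le\delta\ell^{j-1}$.
- **(D2)** $0<e(S)\le\delta\ell^2$.
- **(D3)** $S=\{(u,t)\}$ is a facet, and $\langle y,u\rangle\le t+\delta\ell^2$ on the intersection of the other facet half-spaces.

**Lemma 5.3.** *For every $R$ there is $\delta_R>0$ such that, for large $n$, the existence of $n/R$ disjoint $(R,\delta_R)$-degenerate sets has weight at most $e^{-n}$.*

*Proof.* Bronshtein's theorem provides $e^{Cn}$ functions $g\ge0$, one of which satisfies $g\le h_Z\le g+\ell^2$. For this $g$, no point lies below $g$, and all low points belong to
$$\Lambda=\{(u,t)\in\omega:g(u)\le t\le g(u)+2\ell^2\}.$$
The absence of points below $g$ has probability $e^{-a\int g}$ and is independent of $\Lambda$. Also $e^{a\Phi}\le e^{a\int g+Cn}$. It therefore suffices to show, for each $g$, that $\Lambda$ has $n/R$ disjoint degenerate sets with probability at most $e^{-C'n}$, where $C'$ is as large as we wish.

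Suppose that $S$ satisfies (D2) or (D3). Then there are $v\in S$ and a set $S^*$ of at most $d$ facets, with $v\notin S^*$, such that
$$|t_S-h_{Z(\zeta)}(u_S)|\le\delta\ell^2\quad\text{whenever }S^*\subset\zeta\subset\Lambda. \tag{5.3}$$
For (D2), take the facets at a vertex of $Z$ that maximizes $\langle\cdot,u_S\rangle$. They do not include all of $S$, because $e(S)>0$. For (D3), use linear programming duality. For (D1), put $S^*=\emptyset$.

Colour the points of $\Lambda$ red or blue by fair coins. Given the red set $\Lambda'$, consider tuples $S$ of at most $d$ points in the layer, with directions of diameter at most $R\ell$. Call such a tuple *bad* if it satisfies (D1), or if the inequality in (5.3) holds with $\zeta=\Lambda'\cup(S\setminus\{v\})$ for some $v\in S$.

All $j$-tuples of this diameter have total intensity at most $(2a\ell^2)^j(CR^D\ell^D)^{j-1}\le C_Rn$. The bad tuples have intensity at most $\kappa n$, where $\kappa\to0$ as $\delta\to0$, uniformly in $n$, $g$ and $\Lambda'$. Indeed, (D1) puts one direction within $\delta^{1/(j-1)}\ell$ of the span of the others. The other condition confines the height of $v$ to an interval of length $2\delta\ell^2$. So the probability of $m$ disjoint bad blue tuples is at most $(\kappa n)^m/m!$.

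A degenerate set $S$ is blue and bad if $S$ is blue and $S^*\setminus S$ is red, which has probability at least $4^{-d}$. Given $n/R$ disjoint degenerate sets, at least $m=\lceil4^{-d}n/(2R)\rceil$ of them are thus blue and bad with probability at least $4^{-d}/2$. The probability to be bounded is at most $2\cdot4^d(\kappa n)^m/m!$. Now choose $\delta$ small. ∎

Let $R_n\to\infty$ slowly. Let $\mathcal G_n$ be the event that the low points are in general position and that, for each $R\le R_n$, some set $X_R$ of at most $dn/R$ points meets all $(R,\delta_R)$-degenerate sets. Taking for $X_R$ the union of a maximal disjoint family, we get $\mathsf Q_n(\mathcal G_n^c)\le ne^{-n}$.

By (5.2), Lemma 5.2 and a diagonal argument, there are $\eta_n\to0$ such that
$$A_n=\mathcal G_n\cap\{Z\in\mathcal O_{\eta_n},\ |f-n|\le\eta_nn\}\quad\text{is heavy}. \tag{5.4}$$

## 6 Concentration for the link

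Fix $k$ and a test function $\varphi$. By the pigeonhole principle, there are numbers $m_n\in[0,1]$ such that $A_n'=A_n\cap\{|\xi_n-m_n|\le1/n\}$ is heavy.

**Proposition 6.1 (Concentration).** *For every $\varepsilon>0$ there is $c>0$ such that, for large $n$,*
$$\mathsf Q_n\big(|f-n|\le\eta_nn,\ |\xi_n-m_n|\ge\varepsilon\big)\le e^{-cn}.$$

The proof rests on two deterministic lemmas. The first shows that most of the link has bounded geometry.

**Lemma 6.2.** *For every $\varepsilon>0$ there are $L,\varepsilon',\theta>0$ such that the following holds for large $n$ and all $\omega\in\mathcal G_n$ with $Z\in\mathcal O_{1/2}$.*

1. *At most $\varepsilon n$ vertices of the link have an edge longer than $L\ell$.*
2. *A set of at most $\varepsilon'n$ vertices has at most $\varepsilon n$ neighbours.*
3. *For all but $\varepsilon n$ vertices, every maximal simplex of the $k$-ball has diameter at most $\ell/\theta$ and $\sigma$-measure at least $\theta/n$.*

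*Proof.* For item 1 we discard at most $\varepsilon n/4$ facets on each of four occasions. First choose $R\ge4d/\varepsilon$, put $\delta=\delta_R$, and discard $X_R$. By (D1), the remaining normals are $\delta\ell$-separated.

*Most facets have small diameter.* The function $h_Z$ is convex and $1$-Lipschitz on $\mathbb R^d$, so the measure $\Delta h_Z$ gives $2B$ a bounded mass. Let $F$ be a facet with normal $u$. Consider a ball of radius $\varrho$ centred on the segment $[u/2,u]$. On its boundary, the outward derivative of $h_Z$ in direction $\nu$ is at least $h_F(\nu)$. So the ball has mass at least $c\varrho^{d-1}\operatorname{diam}F$.

With $\varrho=\delta\ell/10$, we can place $c/\varrho$ such balls on the segment of each remaining facet, all of them disjoint. Hence the remaining facets satisfy
$$\sum\operatorname{diam}F\le C\varrho^{2-d}=C_\delta\, n\ell.$$
We may therefore discard those of diameter greater than $L_1\ell$, for a suitable constant $L_1$.

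*Most facets have large area.* The $\sigma$-measures of the stars add up to $d$. Discard the facets whose star has measure greater than $4d/(\varepsilon n)$. Let $F$ be a remaining facet, with half-space $(u,t)$. Since (D3) fails, some $y^*$ satisfies all other facet inequalities and has $\langle y^*,u\rangle=t+\delta\ell^2$.

Every segment from $y^*$ to a point of $Z$ meets $F$. So if $\langle y^*,x\rangle>h_F(x)$, the maximum of $\langle\cdot,x\rangle$ over $Z$ is attained on $F$. In that case $x/|x|$ lies in the star of $u$. For $y_0\in F$ and $z\perp u$,
$$\langle y^*,u+z\rangle-h_F(u+z)=\delta\ell^2+\langle y^*-y_0,z\rangle-h_{F-y_0}(z).$$

Suppose that $F$ has width at most $\gamma\ell$ in a direction $\nu\perp u$. Consider the centred cylinder in $u^\perp$ with axis $\nu$, half-length $\delta\ell/(3\gamma)$ and radius $\delta\ell/(3L_1)$. On it $h_{F-y_0}\le\frac23\delta\ell^2$, so the last display is positive on at least half of it. The star then has measure at least $c\delta^DL_1^{1-D}/(\gamma n)$, which is impossible for a small constant $\gamma$. Thus all widths of $F$ exceed $\gamma\ell$, and $F$ has area at least $c_1/n$.

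*Long edges are rare.* For $0<\tau<\frac12$, let $Z_\tau$ be obtained by lowering all facet heights by $\tau$. It contains $(1-2\tau)Z$, so its surface area is at least that of $Z$ minus $C\tau$. Its facet with normal $u$, translated by $\tau u$, lies in the corresponding facet of $Z$. Hence the facets that disappear in $Z_\tau$ have total area at most $C\tau$.

Suppose that a remaining facet $F$ is adjacent to $(u',t')$, where $u'$ makes an angle $\alpha$ with $u$. On $F$ we have $\langle y,u'\rangle\ge t'-L_1\ell\sin\alpha$. On the translated facet of $Z_\tau$ we have $\langle y,u'\rangle\le t'-\tau(1-\cos\alpha)$. So $F$ disappears if $\tau\tan(\alpha/2)>L_1\ell$. Taking $\tau=3L_1/L$, at most $CL_1n/(c_1L)$ remaining facets have an edge longer than $L\ell$. A large $L$ gives item 1.

For item 2, apply item 1 with $\varepsilon/2$. By separation, any vertex is adjacent to at most $C(L/\delta)^D$ vertices that were not discarded.

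For item 3, iterate item 2 to find $\varepsilon''$ such that any $\varepsilon''n$ vertices have at most $\varepsilon n$ vertices within graph distance $k$. Take $L'$ from item 1 for $\varepsilon''/2$, and choose $R'\ge\max(L',2d/\varepsilon'')$. Exclude all vertices within distance $k$ of $X_{R'}$ or of a vertex with an edge longer than $L'\ell$. The simplices in the other $k$-balls have diameter at most $L'\ell$ and violate (D1). So their measure is at least $c\delta_{R'}/n$. ∎

For matched configurations $\omega^0,\omega^1$ and $\tau>0$, define the *gain*
$$\Gamma_\tau=\Phi(\bar\omega+\tau)-\tau-\tfrac12\Phi(\omega^0)-\tfrac12\Phi(\omega^1).$$
The shift by $\tau$ serves to penalize long simplices.

**Lemma 6.3.** *Let $n\to\infty$ along a subsequence, and let $\tau=\tau_n\to0$. Let $\omega^0,\omega^1\in\mathcal G_n$ be matched, each with $n+o(n)$ facets, and let $Z(\omega^0)\in\mathcal O_{1/2}$. If $\Gamma_\tau\le4\tau n/a$, then all but $o(n)$ vertices have identical $k$-balls in the two links.*

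*Proof.* Dissect the normal cones of $Z(\bar\omega+\tau)$ into simplicial cones spanned by facet normals. Write $S$ for the index set of such a cone, and $\sigma(S)$ for its spherical measure. Write $t_i^j$, $h_j$ and $e_j$ for the heights, the support function and the excess in $\omega^j$. At a point $x=\sum_{i\in S}x_iu_i$ of the cone, the integrand of $\Gamma_\tau$ is
$$\tfrac12\Big(\sum x_it_i^0-h_0(x)\Big)+\tfrac12\Big(\sum x_it_i^1-h_1(x)\Big)+\tau\Big(\sum x_i-|x|\Big).$$

Each bracket is nonnegative, concave and homogeneous of degree one. The mean of a nonnegative concave function over a $d$-dimensional convex body is at least $1/(d+1)$ times its maximum. Apply this to the intersection of the cone with $B$, which contains $u_S/d$. Since $d^2-|u_S|^2=\sum_{i<j}|u_i-u_j|^2$, we obtain
$$\sum_S\sigma(S)\big(e_0(S)+e_1(S)+\tau\operatorname{diam}(S)^2\big)\le C\Gamma_\tau\le C\tau\ell^2. \tag{6.1}$$

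Fix integers $R\le R'$, and set aside three families of simplices:

- Those of diameter greater than $R\ell$. By (6.1), they have total measure at most $C/R^2$.
- The other simplices that meet the set $X_{R'}$ of either configuration. They lie in at most $2dn/R'$ caps of radius $R\ell$, so their total measure is at most $CR^D/R'$.
- Those with $e_0(S)+e_1(S)>\delta_{R'}\ell^2$. By (6.1), their total measure is at most $C\tau/\delta_{R'}=o(1)$.

Every other $S$ consists of low points and is nondegenerate, in both configurations. By (D2), $e_0(S)=e_1(S)=0$. By general position, $S$ is then a simplex of both links. Letting first $R'$ and then $R$ grow, we see that the common simplices cover measure $1-o(1)$.

Consequently, for fixed $\theta$, only $o(n)$ simplices of the first link have measure at least $\theta/n$ and are missing from the second. By Lemma 6.2(3), for all but $o(n)$ vertices the whole star in the first link belongs to the second. A star covers a neighbourhood of its vertex, so the two stars are equal. Iterating Lemma 6.2(2) extends this to $k$-balls. ∎

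*Proof of Proposition 6.1.* Let $E_n$ be the intersection of $\mathcal G_n$ with the event in the statement. There is a fixed $\tau>0$ such that, for large $n$, all matched pairs in $A_n'\times E_n$ satisfy $\Gamma_\tau>4\tau n/a$. Otherwise Lemma 6.3 would give pairs whose values of $\xi_n$ differ by $o(1)$, whereas these values differ by at least $\varepsilon-1/n$.

Since $4n/a\le1$ for large $n$, Lemma 5.1 applies to $e^{a\Phi}\mathbf 1_{A_n'}$, $e^{a\Phi}\mathbf 1_{E_n}$ and
$$H=\exp\big(a\min\{\Phi(\omega+\tau),1+2\tau\}-a\tau-4\tau n\big).$$
By (5.1) and Lemma 4.2(3),
$$\sqrt{\mathsf Q_n(A_n')\,\mathsf Q_n(E_n)}\le e^{-4\tau n}\,\frac{W((1+2\tau)a)}{b_n}\le C\sqrt n\,e^{-2\tau n}.$$
The claim follows because $A_n'$ is heavy and $\mathsf Q_n(\mathcal G_n^c)\le ne^{-n}$. ∎

## 7 The local limit

**Theorem 7.1 (Universal local limit).** *For each $d\ge3$ there is a random infinite, locally finite, rooted simplicial complex $\mathbb L_d$, with edge lengths, that has the following property. In each of the models (H), (PD) and (β), for every $k$, every test function $\varphi$ and every $\varepsilon>0$, there is $c>0$ such that, for large $n$,*
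$$\mathbb P\Big(\big|\xi_n(Z)-\mathbb E\varphi(\mathsf B_k(\mathbb L_d))\big|\ge\varepsilon\ \Big|\ f=n\Big)\le e^{-cn}.$$

We first show that $m_n$ converges, by assembling a large cell from pieces of smaller ones. We then reduce the two Delaunay models to (H).

### 7.1 Existence of the limit

**Lemma 7.2 (Gluing).** *Let $\varepsilon>0$. For all large $n$ and all $N\ge N_0(n)$,*
$$V_N\big(\mathcal O_\varepsilon\cap\{|\xi_N-m_n|\le\varepsilon\}\big)\ge\big(e^{-\varepsilon}\lambda_nN^{-1-2/D}\big)^N .$$

*Proof.* We take $\rho$ small, then $n$ large, then $N$ large. The letter $\chi$ denotes quantities that tend to zero with $\rho$.

Let $Q(\rho)$ be the radial projection of $[-\rho,\rho]^D\times\{1\}$ to the sphere. Inside it put $Q'=Q((1-\sqrt\rho)\rho)$ and $Q''=Q((1-2\sqrt\rho)\rho)$. Using grids in small charts, choose disjoint congruent copies $Q_1,\dots,Q_J$ of $Q(\rho)$ that cover measure $1-\chi$.

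*Cutting.* Let $E$ be the set of polytopes in $\mathcal O_{\rho^4}$ with $|f-n|\le\eta_nn$ and $|\xi_n-m_n|\le1/n$. It is rotation invariant and heavy. For these polytopes, each point of a facet has direction within $C\rho^2$ of the facet normal. So the normals are $C\rho^2$-dense, and the edges of the link have length at most $C\rho^2$.

By rotation invariance and Markov's inequality, half the weight of $E$ comes from polytopes with at most $\chi n$ normals outside $\bigcup Q_i''$. From each of them, delete the half-spaces whose normal is outside $\bigcup Q_i'$. The measure $\Pi$ factorizes over disjoint sets of directions. By Lemma 4.2, the deleted part contributes to the weight a factor of at most
$$1+\sum_{1\le m\le\chi n}(Ca_nm^{-1-2/D})^m\le e^{\chi n}.$$
So there are $j=(1+O(\chi))n$ and a measurable family $E'$ of trimmed $j$-element sets with
$$\Pi(E')\ge e^{-\chi n}a_n^{-j}b_n\ge\big(e^{-\chi}\lambda_nj^{-1-2/D}\big)^j. \tag{7.1}$$

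*Shrinking.* In coordinates attached to one cube, write a half-space as $\langle y',x\rangle+y_d\le z$, where $y=(y',y_d)$ and $z=t\sqrt{1+|x|^2}$. For $\kappa\le1$, the affine map
$$T(y)=\big(\kappa y',\,1+\kappa^2(y_d-1)\big)$$
acts on half-spaces by $(x,z)\mapsto(\kappa x,1+\kappa^2(z-1))$. It has three useful properties:

- It maps $B$ into $B$, since $|Ty|^2-1\le\kappa^2(|y|^2-1)$.
- It multiplies $\sigma\otimes dt=c(1+|x|^2)^{-(d+1)/2}dx\,dz$ by at least $\kappa^{D+2}$. It multiplies distances between normals by $\kappa(1+O(\rho^2))$.
- The new heights are at least $1-C\kappa^2\rho^4$, since $z\ge1+|x|^2/2-C\rho^4$.

By the last property, the image of a retained half-space cuts from $B$ a cap of radius at most $C\kappa\rho^2$. This cap lies inside the cone over $Q(\kappa\rho)$.

*Pasting.* Let $q=\lceil N/j\rceil$. Choose $\kappa$ so that $qJ$ disjoint copies of $Q(\kappa\rho)$ cover measure $1-\chi$. Then $\kappa^{-D}=(1+O(\chi))q$. Take $q$ members of $E'$, shrink each of their $J$ pieces, and rotate the pieces into these copies. Replace the last member by a subset, so that there are exactly $N$ half-spaces. By Fubini's theorem, the available subsets have measure at least $c(n)>0$. Let $P'$ be the intersection of the $N$ half-spaces.

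The image of an original facet lies in its cap, and caps from different cubes are disjoint. So this image strictly satisfies all the inequalities from other cubes, and each of the $N$ half-spaces gives a facet of $P'$.

For the same reason, an original simplex with all its vertices in one $Q_i'$ remains a simplex of the new link, unless it comes from the last member. Apart from that member, the $k$-balls of all vertices from $\bigcup Q_i''$ are therefore preserved. Their normalized lengths change by a factor $1+O(\chi)$. Hence $|\xi_N(P')-m_n|\le\chi$.

The normals of $P'$ are $\chi$-dense and its heights lie in $[1-\chi,1]$. After a dilation by $1-\chi$, it belongs to $\mathcal O_\varepsilon$. The pieces can be read off from $P'$. So by (7.1), the polytopes obtained have measure at least
$$c(n)\,e^{-\chi N}\kappa^{(D+2)N}\,\Pi(E')^{q-1}\ge\big(e^{-\varepsilon}\lambda_nN^{-1-2/D}\big)^N. \qquad\blacksquare$$

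*Proof of Theorem 7.1 for (H).* Lemma 7.2 gives $\liminf\lambda_N\ge\limsup\lambda_n$. Therefore
$$\lambda_n\to\lambda\in(0,\infty),\qquad V_n(\mathcal O_\eta)\ge e^{-o(n)}v_n\quad\text{for each }\eta>0. \tag{7.2}$$

Fix $\varepsilon>0$. By Proposition 6.1, $V_N(|\xi_N-m_N|\ge\varepsilon)\le e^{-cN}v_N$ for large $N$. Apply Lemma 7.2 with $\min(\varepsilon,c/2)$. For large $n$ and $N\ge N_0(n)$, its set has $V_N$-measure greater than $e^{-cN}v_N$. Hence $|m_N-m_n|\le2\varepsilon$. So $m_n$ converges to some $m(\varphi)$, and
$$V_n\big(|\xi_n-m(\varphi)|\ge\varepsilon\big)\le e^{-c(\varepsilon)n}v_n. \tag{7.3}$$

It remains to identify $m(\varphi)$. Take a countable family of test functions that determines probability measures on $k$-balls, for every $k$. Since $A_n$ is heavy, Proposition 6.1 lets us choose $\omega_n\in A_n$ such that $\xi_n\to m(\varphi)$ for each member of the family.

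By Lemma 6.2(3), most rescaled $k$-balls of $\omega_n$ have boundedly many simplices, with edge lengths bounded above and below. Their empirical laws are therefore tight, and so they converge. The limits are consistent in $k$ and define $\mathbb L_d$, which is infinite because links are connected. Any further test function can be added to the family without changing the limit. So $m(\varphi)=\mathbb E\varphi(\mathsf B_k(\mathbb L_d))$ for all $\varphi$, and (7.3) with (3.2) proves the claim. ∎

### 7.2 Universality

**Lemma 7.3.** *In (PD) and (β), for every $\eta>0$ there are $r'<r$ and $C$ such that, for all $w$ and all large $n$,*
$$V_n^{M_w}\big(\{P:w+d_H(P,B)\ge\eta\}\big)\le C\sqrt n\,(r')^nv_n.$$

*Proof.* By compactness, it suffices to prove the bound on a neighbourhood of each pair $(w,K)\ne(0,B)$ with $\Phi_{M_w}(K)\le1$. For orthonormal $u,\nu$, write $h=h_K(u)$ and put
$$q_{w,K}(u,\nu)=M_w(h)-hM_w'(h)+M_w''(h)\min\{\langle y,\nu\rangle^2:y\in K,\ \langle y,u\rangle=h\}.$$
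This function is jointly lower semicontinuous in $(w,K,u,\nu)$.

By Lemma 3.1, its mean over $(u,\nu)$ is at least $-(r-1)$. Equality would force $w=0$, $\Phi_{M_0}(K)=1$, and a vanishing spherical gradient of $h_K$ almost everywhere on $\{h_K>0\}$. This would mean $K=B$.

Hence there are $\tau\in[0,r-1)$ and a continuous function $q<q_{w,K}$ whose mean exceeds $-\tau$. On a neighbourhood $\mathcal U$ of $(w,K)$ we still have $q<q_{w',K'}$. Choose $\vartheta_1,\dots,\vartheta_J\in O(d)$ with $\frac1J\sum_j q\circ\vartheta_j>-\tau$ everywhere.

Suppose that $(w',\vartheta_jK_j)\in\mathcal U$ for all $j$, and put $M=M_{w'}$. We claim that
$$g=\tau+\frac1J\sum_jM(h_{K_j})$$
is a support function. Given $u$, let $y_j$ be a support point of $K_j$ in direction $u$. The $C^2$ function $\psi=\tau+\frac1J\sum_jM(\langle y_j,\cdot\rangle)$ touches $g$ from below at $u$. Along the great circle with tangent $\nu$, it satisfies at $u$
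$$\psi''+\psi\ge\tau+\frac1J\sum_jq_{w',K_j}(u,\nu)>0.$$
So, away from the origin, the homogeneous extension of $g$ is touched from below at every point by a $C^2$ function whose Hessian at that point is nonnegative. The extension is therefore convex, as claimed.

Now define
$$F_j=e^{a\Phi_M(Z^M)}\,\mathbf 1\{(w',\vartheta_jZ^M)\in\mathcal U,\ \Phi_M(Z^M)\le1\}.$$
Take matched configurations with $F_j(\omega^j)>0$, and put $K_j=Z^M(\omega^j)$. The body with support function $g$ lies in the hyperplane cell $Z(\bar\omega+\tau)$, and $\int g\le1+\tau$. So Lemma 5.1 applies, with $H$ the integrand of (5.1) for $b=1+\tau$. With (3.1), it gives
$$a^nV_n^M\big(\{P:(w',P)\in\mathcal U\}\big)\le W((1+\tau)a).$$
Choose $a=a_n/(1+\tau)$. By Lemma 4.2, this proves the bound with $r'=1+\tau$. ∎

*Proof of Theorem 7.1 for (PD) and (β).* Fix $\chi>0$ and let $\eta$ be small. For $w\le\eta$ and $|t-1|\le\eta$, the density $M_w'(t)$ is close to $r$. So for any $E$ invariant under dilations, a change of density and a small dilation give
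$$V_n^{M_w}\big(E\cap\{d_H(\cdot,B)<\eta\}\big)\le(re^{\chi})^nV_n(E).$$
In the same way, a slightly shrunken copy of $\mathcal O_\eta$ gives
$$V_n^{M_w}(\mathcal P_n)\ge(re^{-\chi})^nV_n(\mathcal O_\eta)\qquad\text{for }w\le\eta.$$

Insert these bounds and Lemma 7.3 into (3.2) or (3.3), where only a bounded range of $w$ contributes. With $E=\mathcal P_n$, and using (7.2), we obtain
$$p_n=n!\,r^nv_n\,e^{o(n)}. \tag{7.4}$$
With $E=\{|\xi_n-m(\varphi)|\ge\varepsilon\}$, and using (7.3), we obtain
$$\mathbb P(Z\in E\mid f=n)\le e^{o(n)}\Big(e^{(\chi-c(\varepsilon))n}+(r'/r)^n\Big).$$
Choose $\chi<c(\varepsilon)$. ∎

## 8 Consequences for degrees

**Theorem 8.1 (Ratio limit).** *For each $d\ge3$ there is $c_d\in(0,\infty)$ such that, in all three models,*
$$\log p_n=-\tfrac2{d-1}\,n\log\tfrac ne+n\log(rc_d)+o(n). \tag{8.1}$$
*In (H) and (PD), moreover,*
$$\lim_{n\to\infty}n^{\frac2{d-1}}\,\frac{p_{n+1}}{p_n}=rc_d .$$

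*Proof.* Formula (8.1) follows from (7.2) and (7.4), with $c_d=\lambda e^{-1-2/D}$. By summation, it also holds for $\log G_n$.

In (H) and (PD), Theorem 4.1 places $\log(G_{n+1}/G_n)$ between the slopes of $\log G$ over $[(1-\varepsilon)n,n]$ and over $[n,(1+\varepsilon)n]$. Both slopes equal $-\frac2D\log n+\log(rc_d)+O(\varepsilon)+o(1)$. Hence $G_{n+1}/G_n\sim rc_d\,n^{-2/D}$. In particular $p_n\sim G_n$, and the claim follows. ∎

**Corollary 8.2 (Vertices of maximal degree).** *Fix $k$, $\varphi$ and $\varepsilon>0$. With probability tending to $1$ as $\rho\to\infty$, every vertex of the $\beta$-Delaunay graph that has maximal degree in $[0,\rho^{1/d}]^d$ has a cell $P$ satisfying*
$$\big|\xi_{f(P)}(P)-\mathbb E\varphi(\mathsf B_k(\mathbb L_d))\big|<\varepsilon .$$

*Proof.* By [4, Theorem 7.1], there is $m=m(\rho)\to\infty$ such that the maximal degree is at least $m$ with probability tending to $1$. The choice of $m$ in the proof of that theorem satisfies $\rho\,G_{m+1+\lceil d/2\rceil}\le C$. By Theorem 7.1 above and (8.1), the expected number of vertices in the window that have degree at least $m$ and violate the inequality is at most
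$$C\rho\,G_me^{-cm}\le Ce^{-cm}\frac{G_m}{G_{m+1+\lceil d/2\rceil}}=e^{-cm+o(m)}. \qquad\blacksquare$$

## 9 Open questions

**Identifying the limit.** The construction gives no formula for $c_d$ or for the law of $\mathbb L_d$. Even the limiting proportion of triangular faces in dimension three is unknown.

**The remainder term.** For hyperplane tessellations, Bonnet, Calka and Reitzner [2] ask whether the remainder in an expansion of the form (8.1) is of order $\log n$. Our argument gives only $o(n)$.

**Log-concavity for the $\beta$-model.** The proof of Theorem 4.1 needs the cone $\mathcal C$ to be convex, and we have no substitute for this when the nucleus has positive weight. Log-concavity of the $\beta$-Delaunay degree tail would extend the ratio limit to that model. We also do not know whether $p_n$ itself is log-concave in any of the three models.

**Shapes of facets.** The link determines the normals and the incidences of the facets, but not their sizes. A local limit that also records the heights would be the natural tool for finding the limiting degree of a neighbour of a high-degree vertex, a quantity studied heuristically in [10].

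## References

1. I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. *Electron. J. Probab.* 6 (2001).
2. G. Bonnet, P. Calka and M. Reitzner. Cells with many facets in a Poisson hyperplane tessellation. *Adv. Math.* 324 (2018).
3. G. Bonnet and N. Chenavier. The maximal degree in a Poisson–Delaunay graph. *Bernoulli* 26 (2020).
4. G. Bonnet and J. Gordon. Degrees in the $\beta$- and $\beta'$-Delaunay graphs. arXiv:2503.24024.
5. E. M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. *Siberian Math. J.* 17 (1976).
6. M. Erbar, M. Huesmann and T. Leblé. The one-dimensional log-gas free energy has a unique minimizer. *Comm. Pure Appl. Math.* 74 (2021).
7. A. Gusakova, Z. Kabluchko and C. Thäle. The $\beta$-Delaunay tessellation: description of the model and geometry of typical cells. *Adv. Appl. Probab.* 54 (2022).
8. A. Gusakova and C. Thäle. On random convex chains, orthogonal polynomials, PF sequences and probabilistic limit theorems. *Mathematika* 69 (2023).
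9. H. J. Hilhorst. Asymptotic statistics of the $n$-sided planar Poisson–Voronoi cell: I. Exact results. *J. Stat. Mech.* (2005), P09005.
10. H. J. Hilhorst. Heuristic theory for many-faced $d$-dimensional Poisson–Voronoi cells. arXiv:0906.4449.
11. H. J. Hilhorst and P. Calka. Random line tessellations of the plane: statistical properties of many-sided cells. *J. Stat. Phys.* 132 (2008).
12. H. J. Hilhorst and E. A. Lazar. Many-faced cells and many-edged faces in 3D Poisson–Voronoi tessellations. *J. Stat. Mech.* (2014), P10021.
13. G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
14. B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* 1 (1991).
15. P. McMullen. Inequalities between intrinsic volumes. *Monatsh. Math.* 111 (1991).
16. J. Møller and S. Zuyev. Gamma-type results and other related properties of Poisson processes. *Adv. Appl. Probab.* 28 (1996).
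17. R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* Second edition, Cambridge University Press, 2014.
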